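# Orthogonality relations for the $q$-Toda chain of indefinite signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open $q$-Toda chain with $n=r+s$ particles is studied on a two-sided $q$-lattice, with $r$ particles on the positive half and $s$ on the negative half. For $rs>0$ the commuting Hamiltonians are unbounded and require boundary conditions. For all $r$ and $s$ we construct commuting normal extensions, which couple all orderings of the signs, and we determine their spectral resolution. The spectrum consists of $\min(r,s)+1$ series, labelled by the number of bound pairs, and the Plancherel measure is an explicit product. This gives a complete orthogonal system of multiple basic hypergeometric series. For $r=s=1$ we obtain a Fourier transform for the Ismail–Zhang $q$-exponential function.

## 1. Introduction

Orthogonality relations for special functions often come from the spectral theorem, applied to a difference operator of which they are eigenfunctions. In one variable the operator need not be essentially self-adjoint, since its extensions can be parametrised by boundary conditions and analysed through the Green function. In several variables a whole commuting family has to be extended, and commuting extensions need not exist. In this paper we construct and diagonalise such extensions for an integrable system with any number of particles.

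The starting point is Koelink's paper [12] on the $q$-exponential function $\mathcal E_q$ of Ismail and Zhang [8]. In its second argument, and suitably normalised, $\mathcal E_q$ solves the eigenvalue equation of the Jacobi operator
$$\delta_k\mapsto\sqrt{1-\gamma q^{-k}}\;\delta_{k+1}+\sqrt{1-\gamma q^{1-k}}\;\delta_{k-1},\qquad \gamma<0, \tag{1.1}$$
on $\ell^2(\mathbb Z)$. The deficiency indices are $(1,1)$. It is shown in [12] that each self-adjoint extension has a band of continuous spectrum and two grids of eigenvalues, located by an elliptic equation. The outcome is a cosine transform for $\mathcal E_q$, rather than a Fourier transform.

After separation of the centre of mass, (1.1) is the case $n=2$ of Ruijsenaars' relativistic, or $q$-difference, Toda chain [17],
$$L_1\delta_x=\sum_{i=1}^n\sqrt{\Bigl(1-\frac{x_i}{x_{i-1}}\Bigr)\Bigl(1-\frac{x_{i+1}}{qx_i}\Bigr)}\;\delta_{(x_1,\dots,qx_i,\dots,x_n)},\qquad x_0=\infty,\ x_{n+1}=0. \tag{1.2}$$
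The spectral theory of this chain is known in two settings. If all $x_i$ lie in $q^{\mathbb Z}$, the operator restricts to a bounded operator on a cone, where it is diagonalised by the $q$-Whittaker polynomials, see [6], [3]. For $|q|=1$ and continuous positions the eigenfunctions are given in [9], and the Plancherel theorem in [18]. Global eigenfunctions for $0<q<1$ were introduced by Cherednik [2].

The situation of (1.1) arises as soon as two neighbours $x_i,x_{i+1}$ have opposite signs. It is the analogue of the Toda lattice with indefinite metric, whose classical trajectories escape to infinity in finite time. The classical system is completed by gluing together lattices with different signs, see Kodama and Ye [11] and Fehér and Tsutsui [4]. Fehér and Tsutsui pose the problem of quantising the glued system and finding the joint spectrum of its Hamiltonians. For two particles this is done in [10]. Gluing two $q$-lattices in one variable is also the basis of the big $q$-Jacobi transforms [13], [7]. We know of no solution for more than two particles, in either the differential or the difference case.

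We solve the $q$-difference version of this problem for all $n$ and all signatures. The configuration space is
$$\mathbb X=\bigl\{x\in(z_+q^{\mathbb Z}\cup z_-q^{\mathbb Z})^n:\ r\text{ of the }x_i\text{ are positive},\ \ x_{i+1}/x_i<1\text{ for all }i\bigr\},$$
where $z_-<0<z_+$. We give explicit series $\psi_x(y)$ and an explicit measure $\sigma$ such that the $\psi_x$, $x\in\mathbb X$, form an orthogonal basis, with
$$\int\psi_x\overline{\psi_{x'}}\,d\sigma=\delta_{x,x'}\prod_{i=1}^{n-1}(x_{i+1}/x_i;q)_\infty .$$
In this basis, multiplication by the elementary symmetric functions of $y$ gives the Toda Hamiltonians. On the support of $\sigma$ the coordinates of $y$ lie on the unit circle, except for at most $\min(r,s)$ pairs $(q^{-m/2}t,q^{m/2}t)$ with $|t|=1$ and $m\in\mathbb N$. The main result is Theorem 6.4. We do not classify all commuting extensions, and we do not treat the differential chain.

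The proof avoids boundary conditions. We start on the spectral side, where the positions act as twisted Macdonald operators, and these turn out to be essentially self-adjoint. A version of the virial theorem shows that their spectral measure has no mass on the locus along which the lattices are glued. A highest weight argument then determines the rest. The series we use is a degenerate case of the Noumi–Shiraishi series [16], see also [20] for basic Harish-Chandra series. The conditions (5.1) are modelled on Chalykh's quasi-invariance conditions [1].

In §2 we introduce the difference equations and prove a uniqueness result for their formal solutions. In §3 we put them in symmetric form and describe the algebra they generate. General results on representations of this algebra are in §4. The measure is constructed in §5, and the spectral decomposition is derived in §6. In §7 we return to $\mathcal E_q$.

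*Notation.* We use the notation of [5], with $0<q<1$, $\theta(a)=(a,q/a;q)_\infty$ and $\mathbb N=\{1,2,\dots\}$. Fix $n=r+s\ge2$ and $\gamma=z_-/z_+<0$. Let $z_i=z_+$ for $i\le r$ and $z_i=z_-$ for $i>r$. We write $y=(u_1,\dots,u_r,v_1,\dots,v_s)$ and $W=S_r\times S_s$, and *alternating* means antisymmetric under $W$.

Subsets $I$ of $[n]=\{1,\dots,n\}$ are identified with their indicator vectors, so $y^I=\prod_{i\in I}y_i$. We put $q^\nu y=(q^{\nu_i}y_i)_i$, $T^\nu f(y)=f(q^\nu y)$, $y_\pi=(y_{\pi(1)},\dots,y_{\pi(n)})$ and $f^*(y)=\overline{f(1/\bar y)}$. The elementary symmetric functions of $y$ are $e_k$, the constant term is $\mathrm{CT}$, and $dy$ is the normalised Haar measure on a torus.

## 2. The difference equations and their solutions

For $x\in(\mathbb C^*)^n$ put
$$\tau_k(x)=x_1\cdots x_k,\qquad X_k=x_{k+1}/x_k\quad(X_n=0),\qquad c_I(x)=\prod_{\substack{1\le i<n\\ i\notin I,\ i+1\in I}}(1-X_i).$$
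For the spectral variable put
$$a_I(y)=\prod_{i\in I,\,j\notin I}\frac{y_i}{y_i-y_j},\qquad V(y)=\prod_{i<j}(y_i-y_j),\qquad V_I=Va_I.$$
Then $V_I$ is the sum of those terms of $V$ in which the $y_i$, $i\in I$, carry the $|I|$ largest exponents.

For decreasing $\lambda\in\mathbb Z^n$ let $P_\lambda=P_\lambda(y;q^{-1},0)$ be the Macdonald polynomial in base $q^{-1}$ with $t=0$. Then
$$e_kP_\lambda=\sum_{|I|=k}c_I(q^\lambda)P_{\lambda+I},\qquad \sum_{|I|=k}a_IT^IP_\lambda=\tau_k(q^\lambda)P_\lambda. \tag{2.1}$$
The first identity is the Pieri rule [14, VI (6.24)]; its coefficient vanishes if $\lambda+I$ is not decreasing. The second is Macdonald's difference equation of order $n-k$ [14, VI §§3–4], composed with $T^{[n]}$.

Define the formal series
$$\Xi(x;y)=\sum_{m_{ik}\ge0}\ \prod_{1\le i<k\le n}\frac{(q^{N_{ik}}X_i;q)_{m_{ik}}}{(q^{-1};q^{-1})_{m_{ik}}}\Bigl(\frac{y_k}{y_i}\Bigr)^{m_{ik}},\qquad N_{ik}=\sum_{l>k}(m_{il}-m_{i+1,l}). \tag{2.2}$$
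The coefficient of each monomial in $y$ is a polynomial in the $X_i$. The tableau formula [14, VI (7.13′)] states that $P_\lambda=y^\lambda\,\Xi(q^\lambda;y)$. Here $m_{ik}$ counts the entries $k$ in row $i$, each quotient is a $q^{-1}$-binomial coefficient, and terms not coming from a tableau vanish.

Let $\mathbb L$ be the set of $x$ with $r$ coordinates in $z_+q^{\mathbb Z}$ and $s$ in $z_-q^{\mathbb Z}$. It is a union of $\binom nr$ orbits of $q^{\mathbb Z^n}$, which we call *sectors*. For $x\in\mathbb L$ write $x_i=z_\pm q^{\lambda_i}$, let $W_x=\{\pi\in S_n: x_i=z_{\pi(i)}q^{\lambda_i}\text{ for all }i\}$, and define the alternating formal Laurent series
$$\psi_x(y)=\sum_{\pi\in W_x}\operatorname{sgn}(\pi)\,y_\pi^\lambda\,\Xi(x;y_\pi). \tag{2.3}$$
Its convergence is proved in §6.

Write $h(\mu)$ for the coefficient of $y^\mu$ in a series $h$, and $\omega_k(\mu)$ for the sum of the $k$ smallest entries of $\mu$. We consider families of alternating formal Laurent series $h_x$, indexed by an orbit $q^{\mathbb Z^n}x^0$, such that for $1\le k\le n$:

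- **(A)** $e_kh_x=\sum_{|I|=k}c_I(x)\,h_{q^Ix}$;
- **(B)** $\sum_{|I|=k}z^IV_I\,T^Ih_x=\tau_k(x)\,Vh_x$;
- **(C)** $h_x(\mu)\ne0$ implies $|\tau_k(x)|\le Cq^{\omega_k(\mu)}$, with $C$ independent of $x$ and $\mu$.

**Lemma 2.1.** *On each sector the $\psi_x$ satisfy* (A), (B), (C). *If $\lambda$ is strictly increasing and $\pi\in W_x$, the coefficient of $y_\pi^\lambda$ in $\psi_x$ is $\operatorname{sgn}(\pi)$.*

*Proof.* By (2.1) the identities
$$e_k\,\Xi(x;y)=\sum_{|I|=k}c_I(x)y^I\,\Xi(q^Ix;y),\qquad \sum_{|I|=k}x^IV_I\,\Xi(x;q^Iy)=\tau_k(x)V\,\Xi(x;y)$$
hold for $x=q^\lambda$ with $\lambda$ decreasing. These points are Zariski dense, so the identities hold for all $x$. This gives (A) and (B). A monomial $y^\mu$ of $y_\pi^\lambda\,\Xi(x;y_\pi)$ satisfies
$$\mu_{\pi(1)}+\dots+\mu_{\pi(k)}\le\lambda_1+\dots+\lambda_k\qquad(1\le k\le n). \tag{2.4}$$
This gives (C). It also gives the last statement, since a non-trivial permutation of a strictly increasing $\lambda$ raises some partial sum. ∎

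**Proposition 2.2.** *Let $x^0\in(\mathbb R^*)^n$, and let $(h_x)$ be a non-zero family on $q^{\mathbb Z^n}x^0$ satisfying* (A), (B), (C). *Then $x^0\in\mathbb L$ and $h_x=c\,\psi_x$, with $c$ independent of $x$.*

*Proof.* The quantity $d(x,\mu)=\sum_k\bigl(\omega_k(\mu)-\log_q|\tau_k(x)|\bigr)$ takes values in a coset of $\mathbb Z$. By (C) it has a maximum $d_0$ on the pairs with $h_x(\mu)\ne0$.

Let $(x,\mu)$ be any pair with $d(x,\mu)=d_0$, and put $x'=q^{-[k]}x$. If $|I|=k$ and $I\ne[k]$, then $d(q^Ix',\mu)>d_0$. Since $c_{[k]}=1$, condition (A) gives
$$h_x(\mu)=\sum_{|J|=k}h_{x'}(\mu-J). \tag{2.5}$$
Here $d(x',\mu-J)\ge d_0$, with equality only if $J$ marks $k$ smallest entries of $\mu$. Only such $J$ contribute. Using (2.5) repeatedly, we find $\pi\in S_n$ and a pair with $d(x,\mu)=d_0$, $h_x(\mu)\ne0$ and $\mu_{\pi(i+1)}-\mu_{\pi(i)}\ge2n$ for all $i$.

Let $\varrho_{\pi(i)}=n-i$ and take the coefficient of $y^{\mu+\varrho}$ in (B). For every other rearrangement $\varrho'$ of $\varrho$ we have $d(x,\mu+\varrho-\varrho')>d_0$, so only the term $y^\varrho$ of $V$ contributes. This term occurs in $V_I$ only for $I=\pi[k]$. Hence $\tau_k(x)=\prod_{i\le k}z_{\pi(i)}q^{\mu_{\pi(i)}}$ for all $k$. So $x\in\mathbb L$, $\pi\in W_x$ and $y^\mu=y_\pi^\lambda$.

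Consequently, for every $x$ in this sector with strictly increasing $\lambda$, the monomial $y_\pi^\lambda$ has $d=d_0$. By (2.5) its coefficient in $h_x$ is unchanged under $x\mapsto q^{-[k]}x$. So it is the same non-zero number for all such $x$. This conclusion applies to every non-zero family. By Lemma 2.1 we can choose $c$ so that this coefficient vanishes for $h_x-c\psi_x$, and then that family is zero. ∎

## 3. Symmetric form of the difference equations

Put $w(x)=\prod_{i<n}(X_i;q)_\infty$. Then $w>0$ on $\mathbb X$, $w=0$ on $\mathbb L\setminus\mathbb X$, and
$$c_I(x)\,w(q^Ix)=c_{I^c}(q^Ix)\,w(x). \tag{3.1}$$
The $q$-Toda Hamiltonians are defined on the span of the orthonormal basis $\{\delta_x\}$ of $\ell^2(\mathbb X)$ by
$$L_k\delta_x=\sum_{|I|=k}\sqrt{c_I(x)\,c_{I^c}(q^Ix)}\ \delta_{q^Ix},\qquad 1\le k\le n. \tag{3.2}$$
The coefficient vanishes if $q^Ix\notin\mathbb X$. For $k=1$ this is (1.2).

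We also need these operators in algebraic form. Let $\mathbb D$ be the algebra of finite sums $\sum_{\nu\in\mathbb Z^n}S^\nu p_\nu(x)$, with $p_\nu$ rational and $p(x)S^\nu=S^\nu p(q^\nu x)$. We say that $S^\nu p$ is homogeneous of weight $\nu$. An involution is defined by
$$x_i^*=x_i,\qquad (S^\nu)^*=\frac{w(q^\nu x)}{w(x)}\,S^{-\nu}.$$
Put $H_k=\sum_{|I|=k}S^Ic_I$, $Z_k=S^{[k]}$ and $\Pi=\tau_1\tau_2\cdots\tau_n$. By (3.1),
$$H_k^*=H_n^{-1}H_{n-k},\qquad Z_kZ_k^*=1-X_k,\qquad Z_k^*Z_k=1-X_k/q. \tag{3.3}$$

Let $\mathcal A$ be the algebra generated by the $\tau_k$, the $H_k$, $\tau_n^{-1}$ and $H_n^{-1}$. It is $*$-stable, and its elements have Laurent polynomial coefficients. The maps $a\mapsto\tau_ja-q^la\tau_j$ preserve $\mathcal A$. So if $a'$ is the part of $a\in\mathcal A$ on which $\nu_1+\dots+\nu_j$ has a given value, then
$$a'\tau_j^N\in\mathcal A\quad\text{for large }N. \tag{3.4}$$
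In particular, every homogeneous component $a_\nu$ of $a$ satisfies $a_\nu\Pi^N\in\mathcal A$ for large $N$.

**Lemma 3.1.** *The assignment*
$$H_k\mapsto e_k,\qquad \tau_k\mapsto D_k=\sum_{|I|=k}z^Ia_I(y)\,T^I$$
*extends to an embedding of $\mathcal A$ into the $q$-difference operators in $y$ with rational coefficients.*

*Proof.* The substitution $T^\nu\mapsto z^\nu T^\nu$ is an automorphism, so we may replace $z$ by $(1,\dots,1)$. Take a non-commutative polynomial in the generators, with value $\sum S^\nu p_\nu$ in $\mathbb D$. By (2.1) the corresponding operator in $y$ sends $P_\lambda$ to $\sum p_\nu(q^\lambda)P_{\lambda+\nu}$, and $p_\nu(q^\lambda)=0$ if $\lambda+\nu$ is not decreasing. So all $p_\nu$ vanish if and only if this operator kills the symmetric Laurent polynomials. In that case the operator is zero, since for generic $y$ the points $q^\nu y$ lie in different $S_n$-orbits. ∎

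**Lemma 3.2.** *We have $H_n=\sum_{k=1}^n[x_n^{-1},H_k]\,g_k$, where the $g_k$ are non-commutative polynomials in $H_1,\dots,H_n,\tau_1$.*

*Proof.* We use the embedding with $z=(1,\dots,1)$. Write $a_i=a_{\{i\}}$, $b_i=a_{\{i\}^c}$ and $T_i=T^{\{i\}}$. Then $x_n^{-1}=\tau_{n-1}\tau_n^{-1}$ acts as $D'=\sum_ib_iT_i^{-1}$, and
$$[D',e_k]=(1-q)\sum_ib_iT_i^{-1}\,y_i\,e_{k-1}(y_j:j\ne i).$$
Let $B_m=\sum_ly_l^ma_lT_l$. Then $B_0=D_1$ and $(q^m-1)B_m=[D_1,\sum_l y_l^m]$. Now
$$\sum_{k=1}^n(-1)^{k-1}e_{k-1}(y_j:j\ne i)\,y_l^{n-k}=\prod_{j\ne i}(y_l-y_j)=\delta_{i,l}\,y_i^{n-1}/a_i.$$
Therefore
$$\sum_k(-1)^{k-1}[D',e_k]B_{n-k}=(1-q)q^{-n}\sum_ib_iy_i^n=(-1)^{n-1}(1-q)q^{-n}e_n,$$
where the last step uses $\sum_i y_i^{n-1}/\prod_{j\neq i}(y_i-y_j)=1$. ∎

## 4. Generalities on representations of $\mathcal A$

In this section $\mathcal S$ is any inner product space of countable dimension, with completion $\mathcal K$. We assume that $\mathcal A$ acts on $\mathcal S$ and that
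$$\langle af,g\rangle=\langle f,a^*g\rangle,\qquad \rho_k(f):=\limsup_{N\to\infty}\|\tau_k^Nf\|^{1/N}<\infty \tag{4.1}$$
for all $f,g\in\mathcal S$ and all $k$. By Nelson's theorem on analytic vectors [15], [19, §7.4], the $\tau_k$ are essentially self-adjoint and their closures have a joint spectral measure $E$. The measure $\langle E(\cdot)f,f\rangle$ has compact support, and $\rho_k(f)$ is the maximum of $|\tau_k|$ on it.

**Proposition 4.1.** *The measure $E$ is concentrated on the set where all $\tau_k\ne0$. Regarded as a measure in $x\in(\mathbb R^*)^n$, it is concentrated on the set where all $X_k\le q$.*

*Proof.* Since $\tau_n\mathcal S=\mathcal S$, we have $E(\tau_n=0)=0$. Fix $2\le j\le n$ and put $t=\tau_{j-1}$ and $E_0=E(t=0)$. For the first statement it suffices to show that $E(t=0,\ \tau_j\ne0)=0$. The set $\mathcal J=\{a\in\mathcal A:E_0a\mathcal S=0\}$ is a right ideal containing $t$. We show that it contains a power of $\tau_j$.

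Let $H_k^{(j)}=\sum_{I\subset[j],\,|I|=k}S^Ic_I$ be the Hamiltonians of the first $j$ particles. By (3.4), $a=H_k^{(j)}\tau_j^N$ lies in $\mathcal A$ for large $N$. Write $a=a'+a''$, where $a''$ collects the terms with $j\in I$. Then $ta'=q^ka't$ and $ta''=q^{k-1}a''t$. Hence
$$b:=ta-q^kat=(1-q)\,ta''$$
lies in $\mathcal A$ and is a non-zero multiple of $[x_j^{-1},H_k^{(j)}]\,\tau_j^{N+1}$.

For a polynomial $\chi$ put $\partial\chi(t)=(\chi(t)-\chi(qt))/((1-q)t)$. Then $\chi(t)a-a\chi(q^kt)=\partial\chi(t)\,b$, so
$$\langle\chi(t)af,g\rangle-\langle\chi(q^kt)f,a^*g\rangle=\langle\partial\chi(t)\,bf,g\rangle .$$
The spectral measures involved have compact support, so this extends to $\chi\in C^1(\mathbb R)$. Take $\chi(t)=te^{-t^2/\varepsilon}$ and let $\varepsilon\downarrow0$. Then $\chi\to0$ uniformly, while $\partial\chi$ tends boundedly to the indicator function of $\{0\}$. Thus $b\in\mathcal J$.

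Now apply Lemma 3.2 to the first $j$ particles. Since $\tau_j$ commutes with each $H_k^{(j)}$ up to a power of $q$, we have $\tau_j^{-N-1}g_k\tau_j^M\in\mathcal A$ for large $M$. It follows that $Z_j\tau_j^M\in\mathcal J$. Multiplying on the right by its adjoint and using (3.3), we find that $\mathcal J$ contains
$$\tau_j^{2M}(1-X_j)=\tau_j^{2M}-t\,\tau_j^{2M-2}\tau_{j+1}\qquad(\tau_{n+1}=0).$$
So $\tau_j^{2M}\in\mathcal J$, as required.

The second statement follows from
$$0\le\|Z_k\Pi^Npf\|^2=\int\Pi^{2N}(1-X_k/q)\,|p|^2\,d\langle Ef,f\rangle,$$
which holds for large $N$ and all polynomials $p$ in $\tau_1,\dots,\tau_n$. ∎

The algebra acts on antilinear functionals $f\mapsto\langle\phi,f\rangle$ on $\mathcal S$ by $\langle a\phi,f\rangle=\langle\phi,a^*f\rangle$. For $x\in(\mathbb R^*)^n$ let $M_x$ be the space of functionals $\phi$ such that $\tau_k\phi=\tau_k(x)\phi$ for all $k$, and $\langle\phi,f\rangle=0$ whenever $\rho_k(f)<|\tau_k(x)|$ for some $k$. Note that $E(\{x\})\mathcal K\subset M_x$.

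If $a\in\mathcal A$ is homogeneous and $\tau_ka=q^la\tau_k$, then $\|\tau_k^Naf\|^2=q^{2Nl}\langle\tau_k^{2N}f,a^*af\rangle$. So $\rho_k(af)\le q^l\rho_k(f)$. Applying this to $a^*$, we see that an element of weight $\nu$ maps $M_x$ to $M_{q^\nu x}$. We extend the action to all homogeneous $a\in\mathbb D$ with $a\Pi^N\in\mathcal A$ by
$$a\phi=\Pi(x)^{-N}(a\Pi^N)\phi,\qquad\phi\in M_x.$$
This is compatible with products, and it applies to $x_i^{\pm1}$, $S^Ic_I$, $Z_k$ and $Z_k^*$.

**Proposition 4.2.** (i) *For $E$-almost all $x$ we have $M_x\ne0$.*

(ii) *Let $\phi\in M_{x^0}$, where all $X_k(x^0)<1$. There are $\phi_x\in M_x$, $x\in q^{\mathbb Z^n}x^0$, with*
$$\phi_{x^0}=\phi,\qquad Z_k\phi_x=\phi_{q^{[k]}x},\qquad H_k\phi_x=\sum_{|I|=k}c_I(x)\,\phi_{q^Ix}.$$

*Proof.* (i) Let $(f_j)$ be a basis of $\mathcal S$ consisting of unit vectors. The densities of the measures $\langle E(\cdot)f_i,f_j\rangle$ with respect to $\sum_j2^{-j}\langle E(\cdot)f_j,f_j\rangle$ define, for almost all $x$, a non-zero sesquilinear form $\beta_x$ on $\mathcal S$. Almost everywhere $\beta_x(g,\tau_kf)=\tau_k(x)\beta_x(g,f)$, and $\beta_x(g,\cdot)$ vanishes on the subspace $\{f:\rho_k(f)\le c\}$ for each rational $c<|\tau_k(x)|$. Indeed, these amount to countably many conditions. So $\beta_x(g,\cdot)\in M_x$ for all $g$.

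(ii) By (3.3), $Z_k:M_{q^{-[k]}x}\to M_x$ is bijective if $X_k(x)\ne1$. For a partition $\nu$ the element $S^\nu$ is a monomial in the $Z_k$, and all $X_k(q^{-\nu}x^0)<1$. So there is a unique $\phi^\nu\in M_{q^{-\nu}x^0}$ with $S^\nu\phi^\nu=\phi$. For $x=q^\kappa x^0$ put $\phi_x=S^{\kappa+\nu}\phi^\nu$, where $\nu$ and $\kappa+\nu$ are partitions. This does not depend on $\nu$. If $\kappa+\nu+I$ is also a partition, then
$$(S^Ic_I)\phi_x=c_I(x)\,S^{\kappa+\nu+I}\phi^\nu=c_I(x)\,\phi_{q^Ix}.\qquad∎$$

## 5. The spectral measure

We now construct a representation satisfying (4.1), with $\mathcal A$ acting as in Lemma 3.1. Let $s_{ij}$ interchange $y_i$ and $y_j$. A holomorphic function $f$ on $(\mathbb C^*)^n$ is *quasi-invariant* if
$$f(s_{ij}y)=(z_i/z_j)^mf(y)\qquad\text{whenever }y_i=q^my_j,\ i\ne j,\ m\in\mathbb Z. \tag{5.1}$$

**Lemma 5.1.** *The algebra $\mathcal A$ preserves the quasi-invariant functions.*

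*Proof.* Only the $D_k$ need discussion. Put $\tilde f(\xi)=z^\xi f(q^\xi)$ for $\xi\in\mathbb C^n$, with fixed logarithms of $z_\pm$. Then $D_k$ becomes the operator $\tilde D\tilde f(\xi)=\sum_Ia_I(q^\xi)\tilde f(\xi+I)$, which commutes with $S_n$. Split $\tilde f=f_++f_-$ into its even and odd parts under $s_{ij}$. Condition (5.1) says that $f_-=0$ for $\xi_i-\xi_j\in\mathbb Z$.

The even function $\tilde Df_+$ has at most a simple pole along $\xi_i=\xi_j$, hence none. Each term of $\tilde Df_-$ is regular at generic points of $\xi_i-\xi_j=m$, and vanishes there if $m\ne0$. For $m=0$ the sum vanishes because it is odd. So $D_kf$ is holomorphic and satisfies (5.1). ∎

Let $\widehat{\mathcal S}$ be the $\mathcal A$-module of alternating quasi-invariant functions. Its elements vanish whenever $u_i/u_j$ or $v_i/v_j$, $i\neq j$, lies in $q^{\mathbb Z}$. Define
$$\Theta(y)=\prod_{i\ne j}(qy_i/y_j;q)_\infty,\qquad \mathcal P=\{\Theta F:F\text{ an alternating Laurent polynomial}\},\qquad \mathcal S=\mathcal A\mathcal P.$$
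Every holomorphic multiple of $\Theta$ is quasi-invariant, so $\mathcal S\subset\widehat{\mathcal S}$. We have
$$\Theta^{-1}D_k\,\Theta=\sum_{|I|=k}z^I\prod_{i\in I,\,j\notin I}\frac1{1-qy_i/y_j}\ T^I. \tag{5.2}$$
Hence for $g\in\mathcal S$ the function $g/\Theta$ is a Laurent polynomial divided by finitely many factors $1-q^my_i/y_j$. By the vanishing just noted, its poles are all of the form $u_i=q^mv_j$. For $f\in\widehat{\mathcal S}$ and $g\in\mathcal S$ we may therefore define
$$\langle f,g\rangle=\frac1{r!\,s!}\int_{|u_i|=R,\ |v_j|=1}\frac{f(y)\,g^*(y)}{\Theta(y)}\,dy, \tag{5.3}$$
where $R$ is sufficiently large, depending only on $g$.

**Lemma 5.2.** *$\langle af,g\rangle=\langle f,a^*g\rangle$ for $a\in\mathcal A$, $f\in\widehat{\mathcal S}$, $g\in\mathcal S$.*

*Proof.* For $H_k$ use $e_k^*=e_{n-k}/e_n$. For $\tau_k$ put $G=g/\Theta$. Each function $a_I\,(T^If)\,G^*$ is holomorphic where all $|u_i/v_j|$ are large, because $T^If$ vanishes for $u_i=u_j$ and for $v_i=v_j$. So its integral is unchanged if we apply $T^{-I}$ to it. By (5.2) the resulting terms, multiplied by $z^I$, add up to $f\,(D_kg/\Theta)^*$. ∎

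Next we write (5.3) as an integral against a positive measure. For $0\le l\le\min(r,s)$ and $m\in\mathbb N^l$ let $\mathbb Y_m\cong\mathbb T^{n-l}$ be the set of $y$ with
$$u_a=q^{-m_a/2}t_a,\qquad v_a=q^{m_a/2}t_a,\qquad |t_a|=1\qquad(1\le a\le l),$$
and with all other coordinates on the unit circle. For $l=0$ this is $\mathbb T^n$. Let $\Theta_l$ be the product $\Theta$ without the factors $(qu_a/v_a,qv_a/u_a;q)_\infty$, $a\le l$. On $\mathbb Y_m$ the map $y\mapsto1/\bar y$ interchanges $u_a$ and $v_a$ for $a\le l$ and fixes the other coordinates. So the factors of $\Theta_l$ come in conjugate pairs, and $\Theta_l>0$ almost everywhere.

Define the measure $\sigma$ on $\mathbb Y=\bigcup_m\mathbb Y_m$ by
$$d\sigma\big|_{\mathbb Y_m}=\frac{\kappa_{m_1}\cdots\kappa_{m_l}}{l!\,(r-l)!\,(s-l)!}\,\frac{dy}{\Theta_l(y)},\qquad \kappa_m=\frac{|\gamma|^mq^{m(m-1)/2}(1-q^m)}{(q;q)_\infty^2}. \tag{5.4}$$
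Let $\mathcal K$ be the space of $f\in L^2(\mathbb Y,\sigma)$ such that $f(y_\pi)=\operatorname{sgn}(\pi)f(y)$ whenever $\pi\in W$ and $y,y_\pi\in\mathbb Y$. Each $g\in\mathcal S$ vanishes on all but finitely many $\mathbb Y_m$.

**Proposition 5.3.** *$\langle f,g\rangle=\int_{\mathbb Y}f\bar g\,d\sigma$ for $f\in\widehat{\mathcal S}$ and $g\in\mathcal S$.*

*Proof.* The product $fg^*$ vanishes to second order when $u_i/u_j$ or $v_i/v_j$ lies in $q^{\mathbb Z}$. So
$$\frac{fg^*}{\Theta}=\Omega(y)\,\frac{\prod_{i<j}\theta(u_i/u_j)\prod_{i<j}\theta(v_i/v_j)}{\prod_{i,j}\theta(u_i/v_j)}, \tag{5.5}$$
where $\Omega$ is holomorphic and vanishes on $u_i=q^mv_j$ for $m=0$ and for large $|m|$.

Shrink the contour of $u_1$ to the unit circle. We pick up residues at $u_1=q^{-m}v_j$, $m\in\mathbb N$. There the quotients $\theta(u_1/u_i)/\theta(u_i/v_j)$ and $\theta(v_j/v_i)/\theta(u_1/v_i)$ reduce to monomials, by quasi-periodicity. So the residue is holomorphic in $v_j\in\mathbb C^*$. In the remaining variables it is again of the form (5.5), with the same vanishing properties. Move $v_j$ to the circle of radius $q^{m/2}$, and continue with $u_2,\dots,u_r$.

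We obtain a sum over the partial matchings of the $u_i$ with the $v_j$. By $W$-invariance the $\binom rl\binom sl\,l!$ matchings with $l$ pairs contribute equally. This accounts for the factorials in (5.4). Each pair contributes
$$\operatorname*{Res}_{Y=q^{-m}}\frac{1}{Y\,(qY,q/Y;q)_\infty}=\frac{(-1)^mq^{m(m-1)/2}(1-q^m)}{(q;q)_\infty^2}.$$
Finally, (5.1) gives $g^*(y)=\gamma^{m_1+\dots+m_l}\,\overline{g(y)}$ on $\mathbb Y_m$, and $-\gamma=|\gamma|$. ∎

**Lemma 5.4.** *$\mathcal S$ is dense in $\mathcal K$.*

*Proof.* Let $\phi\in\mathcal K$ be orthogonal to $\mathcal S$. For $g\in\mathcal S$ the measure $g\bar\phi\,d\sigma$ has compact support and annihilates the symmetric Laurent polynomials. These are closed under conjugation on $\mathbb Y$. By the Stone–Weierstrass theorem, the image of the measure in $(\mathbb C^*)^n/S_n$ is zero. Hence for almost all $y\in\mathbb Y_m$
$$\sum_pb_p\,g(y^{(p)})=0\qquad\text{for all }g\in\mathcal S. \tag{5.6}$$
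Here $y^{(p)}$ runs over the $\binom{n-2l}{r-l}$ ways to distribute the unpaired coordinates of $y$ over $u$ and $v$, and $b_p=\overline{\phi(y^{(p)})}$. We may assume that the $t_a$ and the unpaired coordinates are all distinct.

If $l>0$, let $I=\{a\le l:m_a\text{ is maximal}\}$. The coordinates of $y$ are distinct, so the points $q^Jy$, $|J|=|I|$, lie in different $S_n$-orbits. Choose a symmetric polynomial $e$ equal to $1$ at $q^Iy$ and to $0$ at the others. Replace $g$ by $D_{|I|}(eg)$ in (5.6). Since $z^Ia_I(y^{(p)})$ is non-zero and independent of $p$, we obtain (5.6) at the points $q^Iy^{(p)}$, with the same $b_p$.

This step lowers the largest exponents in $v_a/u_a=q^{m_a}$ by one. We can repeat it, since the coordinates stay distinct until all $m_a$ reach $0$ simultaneously. At the final points $\Theta\ne0$, and they lie in different free $W$-orbits. So elements of $\mathcal P$ take arbitrary values there, and all $b_p=0$. ∎

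**Lemma 5.5.** *We have $\rho_k(g)<\infty$ for $g\in\mathcal S$. For $g=\Theta\sum_{\pi\in W}\operatorname{sgn}(\pi)y_\pi^\mu$ we have $\rho_k(g)\le Cq^{\omega_k(\mu)}$, with $C$ independent of $\mu$.*

*Proof.* On the $q^{\mathbb Z^n}$-invariant set $\{y:|y_i|\in q^{i/n+\mathbb Z}\}$ we have $|1-q^my_i/y_j|\ge1-q^{1/n}$ for all $m$ and $i\ne j$. In $\|D_k^Ng\|^2=\langle D_k^{2N}g,g\rangle$ move the contour to a torus in this set, depending only on $g$. By (5.2),
$$\|D_k^Ng\|^2\le C_g\,C^{2N}\max_\nu\ \sup_y|(g/\Theta)(q^\nu y)|,$$
where $y$ runs over this torus and $\nu$ over the sums of $2N$ subsets of size $k$. The maximum grows at most exponentially in $N$. For the special $g$ it is $O(q^{2N\omega_k(\mu)})$. ∎

## 6. Spectral decomposition

By §5 the results of §4 apply to $\mathcal S\subset\mathcal K$. To a functional $\phi$ we attach the alternating formal series $h[\phi]$ determined by
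$$\langle\phi,\Theta F\rangle=\frac1{r!\,s!}\,\mathrm{CT}\bigl(h[\phi]\,F^*\bigr),\qquad \Theta F\in\mathcal P.$$
For $\phi\in\widehat{\mathcal S}$ this is the Laurent series of $\phi$.

**Proposition 6.1.** *In Proposition 4.2*(ii) *let $\phi\neq0$. Then $x^0\in\mathbb X$ and $h[\phi_x]=c\,\psi_x$, with $c$ independent of $x$. In particular $E$ is concentrated on the countable set $\mathbb X$.*

*Proof.* We verify the conditions of Proposition 2.2 for $h_x=h[\phi_x]$. Condition (A) follows from $h[H_k\phi_x]=e_kh_x$. Condition (C) follows from Lemma 5.5 and the definition of $M_x$.

For (B) take $F^*=VG$, with $G$ a $W$-invariant Laurent polynomial. By (5.2), $D_k(\Theta F)=\Theta\tilde F$, where $\tilde F^*=\sum_Iz^IT^{-I}(V_IG)$ is again a Laurent polynomial. So the eigenvalue equation for $\phi_x$ gives
$$\mathrm{CT}\Bigl(G\sum_Iz^IV_IT^Ih_x\Bigr)=\tau_k(x)\,\mathrm{CT}(GVh_x).$$
Both sides of (B) are $W$-invariant, so (B) follows.

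The span of the $\phi_x$ is $\mathcal A$-stable. If all $h_x$ were zero, $\phi$ would therefore vanish on $\mathcal A\mathcal P=\mathcal S$. So Proposition 2.2 applies. The last statement follows from Propositions 4.1 and 4.2(i). ∎

**Lemma 6.2.** *Let $x\in\mathbb X$, $f\in\mathcal S$ and $\phi=E(\{x\})f$. Then $\phi$ is the restriction of an element of $\widehat{\mathcal S}$. For $a\in\mathcal A$ we have $a\phi\in\mathcal K$ and $\|a\phi\|^2=\langle a^*a\phi,\phi\rangle$.*

*Proof.* All $\tau_k$ are bounded on the spectral support of $f$. So only finitely many $x'\in\mathbb X\setminus\{x\}$ in this support satisfy $|\Pi(x')|\ge|\Pi(x)|$. Let $p$ be a polynomial in the $\tau_k$ that vanishes at these points and equals $1$ at $x$. Then $f_N=p\cdot(\Pi/\Pi(x))^Nf\in\mathcal S$ converges to $\phi$.

Let $a\in\mathcal A$. For large $M$ the element $a\Pi^M$ is a sum of homogeneous $a_\nu\in\mathcal A$ such that each $a_\nu^*a_\nu$ is a polynomial in the $\tau_k$. So $a\Pi^M$ is bounded on $\mathbb C[\tau_1,\dots,\tau_n]f$. It follows that $af_N$ converges in $\mathcal K$, and in particular in $L^2(\mathbb T^n)$.

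Next consider the operator identities
$$D_1e_1^m=\sum_i\bigl(e_1+(q-1)y_i\bigr)^mz_ia_iT_i,\qquad 0\le m<n.$$
By Cramer's rule, $Va_iT_i$ is a combination of elements of $\mathcal A$ with polynomial coefficients on the left. Iterate this and use $D_n^{-1}$. For every $\nu\in\mathbb Z^n$ we find a Laurent polynomial $Q_\nu\ne0$ such that $Q_\nu T^\nu f_N$ converges in $L^2(\mathbb T^n)$.

Given $L\in\mathbb N$, there is thus a Laurent polynomial $Q\ne0$ such that $Qf_N$ converges in $L^2$ on all $2^n$ tori $|y_i|=q^{\pm L}$. By the Cauchy estimates it converges locally uniformly for $q^L<|y_i|<q^{-L}$. So does $f_N$, by the maximum principle on small discs whose boundaries avoid the zeros of $Q$. As $L$ is arbitrary, the limit lies in $\widehat{\mathcal S}$. The same argument applies to $af_N$, whose limit is therefore $a\phi$. The norm formula follows by taking limits in $\|af_N\|^2=\langle a^*af_N,f_N\rangle$. ∎

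By Proposition 6.1 and Lemma 6.2, the space $E(\{x\})\mathcal S$ is either zero or spanned by $\psi_x$. The same then holds for its closure $E(\{x\})\mathcal K$. It remains to show that every $x\in\mathbb X$ occurs, and to find the norms.

**Proposition 6.3.** *For every $x\in\mathbb L$ the Laurent series $\psi_x$ converges on $(\mathbb C^*)^n$ to an element of $\widehat{\mathcal S}$, which lies in $E(\{x\})\mathcal K$. Moreover $\|\psi_x\|^2=w(x)$.*

*Proof.* We write $x\to\infty$ if all $X_i\to0$ within a fixed sector. Let $x$ be so far out that $\lambda$ is strictly increasing and all $|X_i|\le q$. Put
$$f_x=\Theta\sum_{\pi\in W_x}\operatorname{sgn}(\pi)\,y_\pi^\lambda\in\mathcal P.$$
Then $\|f_x\|^2\le\max_{\mathbb T^n}\Theta$.

Suppose $E(\{x'\})f_x\ne0$. Then some $y_\pi^\lambda$, $\pi\in W_x$, occurs in $\psi_{x'}$. By (2.4) there is a permutation $\eta$ with $\tau_k(x')\in q^{\mathbb Z_{\ge0}}\,x_{\eta(1)}\cdots x_{\eta(k)}$ for all $k$. Hence $x'=x$ or $|\Pi(x')|\le q|\Pi(x)|$. So, in norm and uniformly in $x$,
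$$\Pi(x)^{-N}\Pi^Nf_x=E(\{x\})f_x+O(q^N). \tag{6.1}$$

We compute the left side in a second way. By (5.2), $\Pi^N(\Theta F)=\sum_\nu A_\nu z^\nu T^\nu F$, a finite sum whose coefficients $A_\nu(y)$ are independent of $z$ and are permuted by $S_n$. By Lemma 5.1 this expression is holomorphic for every monomial $F$, so each $A_\nu$ is holomorphic. We get
$$\Pi^Nf_x=\sum_{\pi\in W_x}\operatorname{sgn}(\pi)\,y_\pi^\lambda\sum_\nu x^\nu A_\nu(y_\pi).$$
Each $x^\nu/\Pi(x)^N$ is a monomial in the $X_i$ with non-negative exponents. It equals $1$ only if the term $I=[k]$ is taken in every factor $D_k$. The corresponding $A_\nu$ is
$$\Gamma_N(y)=\prod_{i<j}(qy_j/y_i;q)_\infty\,(q^{1+N(j-i)}y_i/y_j;q)_\infty.$$
So for fixed $N$, uniformly on $\mathbb T^n$,
$$\Pi(x)^{-N}\Pi^Nf_x=\sum_{\pi\in W_x}\operatorname{sgn}(\pi)\,y_\pi^\lambda\,\Gamma_N(y_\pi)+o(1),\qquad x\to\infty. \tag{6.2}$$

By the Riemann–Lebesgue lemma the pairing of (6.2) with $f_x$ tends to $\mathrm{CT}\,\Gamma_N$. As $N\to\infty$, $\Gamma_N$ tends to $\Gamma(y)=\prod_{i<j}(qy_j/y_i;q)_\infty$, and $\mathrm{CT}\,\Gamma=1$. Comparing with (6.1) we obtain $\|E(\{x\})f_x\|\to1$ as $x\to\infty$. So for $x$ far out the eigenspace is spanned by $\psi_x$. Lemma 2.1 gives $\langle\psi_x,f_x\rangle=1$, and hence $\|\psi_x\|\to1$.

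Now let $x\in\mathbb L$ be arbitrary. Write $x=q^\nu x^0$, with $\nu$ a partition and $x^0$ far out. By Proposition 6.1 and Lemma 6.2, $S^\nu\psi_{x^0}$ lies in $\widehat{\mathcal S}$ and in $E(\{x\})\mathcal K$, and its Laurent series is $\psi_x$. Since $(S^\nu)^*S^\nu$ takes the value $w(x)/w(x^0)$ at $x^0$,
$$\|\psi_x\|^2=\frac{w(x)}{w(x^0)}\,\|\psi_{x^0}\|^2.$$
Let $x^0\to\infty$. Then $w(x^0)\to1$, and the result follows. ∎

We arrive at the main result.

**Theorem 6.4.** *Let $r,s\ge0$ and $z_-<0<z_+$. With $\psi_x$ as in* (2.3) *and $\sigma$ as in* (5.4), *the map*
$$\mathcal F\delta_x=w(x)^{-1/2}\,\psi_x\big|_{\mathbb Y},\qquad x\in\mathbb X,$$
*extends to a unitary operator from $\ell^2(\mathbb X)$ onto $\mathcal K$.*

*The operators $\mathcal F^{-1}e_k\mathcal F$ are strongly commuting normal extensions of the $q$-Toda Hamiltonians $L_k$. Their joint spectrum is $\{(e_1(y),\dots,e_n(y)):y\in\mathbb Y\}$. The part with $l$ pairs, $0\le l\le\min(r,s)$, has multiplicity $\binom{n-2l}{r-l}$.*

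*Dually, each $D_k$ is essentially self-adjoint on $\mathcal S$, and $\mathcal F^{-1}\overline{D_k}\,\mathcal F$ is multiplication by $x_1\cdots x_k$.*

*Proof.* By Proposition 6.1, $\mathcal K=\bigoplus_{x\in\mathbb X}E(\{x\})\mathcal K$. By Proposition 6.3 and the remark preceding it, the summands are spanned by the unit vectors $w(x)^{-1/2}\psi_x$. This proves the first and the last statement.

Proposition 6.3 also gives $\psi_x=0$ for $x\in\mathbb L\setminus\mathbb X$. So (A) and (3.1) yield $e_k\mathcal F\delta_x=\mathcal FL_k\delta_x$. The multiplicity is the number of points $y^{(p)}$ in (5.6). ∎

**Corollary 6.5.** *For $x,x'\in\mathbb X$ the orthogonality relations*
$$\sum_{l=0}^{\min(r,s)}\ \sum_{m\in\mathbb N^l}\frac{\kappa_{m_1}\cdots\kappa_{m_l}}{l!\,(r-l)!\,(s-l)!}\int_{\mathbb Y_m}\frac{\psi_x(y)\overline{\psi_{x'}(y)}}{\Theta_l(y)}\,dy=\delta_{x,x'}\prod_{i=1}^{n-1}(x_{i+1}/x_i;q)_\infty$$
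*hold, and every $f\in\mathcal K$ has the norm convergent expansion*
$$f=\sum_{x\in\mathbb X}\frac{\psi_x}{w(x)}\int_{\mathbb Y}f\,\overline{\psi_x}\,d\sigma .$$

The operators (3.2) preserve each sector. Their extensions do not.

**Corollary 6.6.** *No non-empty proper union of sectors gives a reducing subspace for the family $\mathcal F^{-1}e_k\mathcal F$. In particular, for $rs>0$ the real and imaginary parts of the $L_k$ are not all essentially self-adjoint on the span of the $\delta_x$.*

*Proof.* By (6.1) and (6.2),
$$\psi_x-\sum_{\pi\in W_x}\operatorname{sgn}(\pi)\,y_\pi^\lambda\,\Gamma(y_\pi)\to0\quad\text{in }L^2(\mathbb T^n),\qquad x\to\infty.$$
Since $|\Gamma|^2=\Theta$ on $\mathbb T^n$ and $\|\psi_x\|\to1$, the mass of $\psi_x$ outside $\mathbb T^n$ tends to zero.

A reducing projection $P$ acts over $\mathbb T^n/S_n$ by a matrix function of size $\binom nr$. By the Riemann–Lebesgue lemma, $\langle P\psi_x,\psi_x\rangle$ tends to the mean of its normalised trace, which does not depend on the sector. For a non-empty proper union of sectors this limit would be both $0$ and $1$. Finally, essential self-adjointness would make each sector reducing. ∎

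## 7. The case of two particles

Let $r=s=1$, and from now on let $y$ be a single variable. For $j\in\mathbb Z$ and $\epsilon=\pm1$ put
$$\varphi_j^\epsilon(y)=y^{\epsilon j}\,{}_1\varphi_1\!\left({\gamma^{\epsilon}q^j\atop0};q,\,qy^{2\epsilon}\right).$$
With $u=\zeta/y$ and $v=\zeta y$ we have $\psi_x=\epsilon\,\zeta^{\lambda_1+\lambda_2}\varphi^\epsilon_{\lambda_2-\lambda_1}(y)$, where $\epsilon$ is the sign of $x_1$. Corollary 6.5 shows that the $\varphi_j^\epsilon$ form a complete orthogonal system, with
$$\frac1{2\pi}\int_0^{2\pi}\frac{\varphi_j^\epsilon(e^{i\chi})\overline{\varphi_k^{\epsilon'}(e^{i\chi})}}{|(qe^{2i\chi};q)_\infty|^2}\,d\chi+\sum_{m=1}^\infty\frac{\kappa_m}2\sum_{y=\pm q^{m/2}}\varphi_j^\epsilon(y)\varphi_k^{\epsilon'}(y)=\delta_{\epsilon,\epsilon'}\,\delta_{j,k}\,(\gamma^\epsilon q^j;q)_\infty. \tag{7.1}$$

Condition (A) reads
$$(y+y^{-1})\varphi_j^\epsilon=\varphi^\epsilon_{j-1}+(1-\gamma^\epsilon q^j)\varphi^\epsilon_{j+1}.$$
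After normalisation and with $k=1-j$, this is the operator (1.1) with $\gamma$ replaced by $\gamma^\epsilon$. It is the operator of [12, Remark 5.11] in base $q^{1/2}$. The extension found here couples the two copies, and its eigenvalues are exactly $\pm(q^{m/2}+q^{-m/2})$, $m\in\mathbb N$.

As $j\to\infty$ we have $\varphi_j^{1}(y)\sim y^j(qy^2;q)_\infty$. So $\varphi^1_{1-k}(y)/\bigl(y\,(qy^2;q)_\infty\bigr)$ is the minimal solution $F_k(y)$ of [12, Lemma 2.1], up to a factor independent of $y$. The same holds for $\varphi^{-1}_{1-k}(1/y)$ in place of $\varphi^1_{1-k}(y)$, with $\gamma$ inverted. Let $t^2=1/\gamma$ and
$$\vartheta(a)=(q^{1/4}a,q^{1/4}/a;q^{1/2})_\infty=\vartheta(1/a).$$
The connection formula [12, Lemma 2.4] then gives
$$\mathcal E_q\Bigl(\tfrac12(y+y^{-1});-t^{\epsilon}q^{(1-j)/2}\Bigr)=C_j^\epsilon\,\frac{\vartheta(ty)\,\varphi_j^\epsilon(y)-\vartheta(t/y)\,\varphi_j^\epsilon(1/y)}{(y-y^{-1})\,(qy^2,qy^{-2};q)_\infty}, \tag{7.2}$$
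with $C_j^\epsilon\ne0$ independent of $y$.

The connection coefficients in (7.2) are the same for $\epsilon=1$ and $\epsilon=-1$. Replacing $y$ by $-y$ gives a second relation, independent of the first for generic $y$. So on the continuous spectrum the two eigenfunctions $\varphi(y^{\pm1})$ of the coupled operator can be replaced by the two functions $\mathcal E_q(\pm\frac12(y+y^{-1});\cdot\,)$, suitably normalised. These are evaluated on the lattice $-tq^{\mathbb Z/2}\cup-t^{-1}q^{\mathbb Z/2}$, which occupies both halves of the imaginary axis. In this sense (7.1) is a Fourier transform for $\mathcal E_q$, where the one-sided lattice of [12] gives a cosine transform.
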